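\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mock modularity for affine Lie superalgebras]{Mock modularity of integrable and admissible characters of affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numerator of an integrable or admissible character of an affine Lie algebra is a finite sum of theta functions. We prove that for an affine Lie superalgebra it is a finite sum of mock theta functions, provided the shifted level is positive. Outside type $A(n,n)^{(1)}$ we determine which sums come from integrable modules, and we show in the untwisted case that the modified supercharacters of all integrable modules of a given level span a finite-dimensional representation of $SL_2(\Z)$. Earlier results of this kind required the modules to be tame.
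\end{abstract}

\maketitle

\section{Introduction}

Affine Lie superalgebras are the symmetrizable members of the list of infinite-dimensional contragredient Lie superalgebras of finite growth, due to Kac, van de Leur, and Hoyt and Serganova \cite{K78,vdL,HS}. They enter number theory and physics through their characters. For an affine Lie algebra, integrable and admissible characters are quotients of theta functions, and hence modular \cite{KP,KW88}. Kac and Wakimoto found \cite{KW94,KW01} that for superalgebras theta functions must be replaced by the \emph{mock theta functions}
\begin{equation}\label{eq:mock}
\Theta_{\mu,S}=\sum_{\gamma\in M}t_\gamma\Bigl(\frac{e^{\mu}}{\prod_{\beta\in S}(1-e^{-\beta})}\Bigr).
\end{equation}
Here $M$ is a lattice of translations in the Weyl group, and $S$ is a set of isotropic roots orthogonal to each other and to $\mu$. We call $|S|$ the \emph{depth}.

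They conjectured a character formula of this shape for \emph{tame} modules, that is, modules whose atypicality is realized on simple roots for some base. Serganova \cite{S} treated $sl(1|n)^{(1)}$, and Gorelik and Kac \cite{GK15} proved the formula in many other cases. For tame modules Kac and Wakimoto restored modular invariance by means of Zwegers' corrections \cite{KW14,KW16}. Tameness is a strong restriction. To our knowledge, no modular property has been known for the characters of general integrable modules, or of the admissible modules of \cite{GS,GK25}.

We remove this restriction. Below, $R$ is the Weyl superdenominator, and integrability refers to the part $\Delta^\#$ of the even root system on which the form is positive, with Weyl group $W^\#$. Precise conventions are given in Section~\ref{sec:def}.

\begin{theorem}\label{th:main}
Let $\g$ be an affine Lie superalgebra, twisted or untwisted, and let $L$ be an integrable or admissible highest weight module of positive shifted level. Then the normalized numerator $R\sch L$ is a finite linear combination of mock theta functions with integer coefficients.
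\end{theorem}

For integrable modules in the usual sense, the condition on the level excludes only the critical level. For these modules there is also a converse.

\begin{theorem}\label{th:K}
Let $\g\neq A(n,n)^{(1)}$, and fix a positive shifted level. Consider the $W^\#$-invariant functions $f/R$ with integral weights, where $f$ is a linear combination of mock theta functions. The normalized supercharacters of the irreducible integrable highest weight modules form a basis of this space.
\end{theorem}

In Section~\ref{sec:compl} we complete a mock theta function by taking a Gaussian average of the functions $\Theta_{\mu+m,S}$, $m\in\Z S$. In any depth the result is an exponential times a non-holomorphic Jacobi form. The \emph{modification} of a supercharacter is obtained by completing the terms of the largest possible depth and dropping the others.

\begin{theorem}\label{th:mod}
Let $\g\neq A(n,n)^{(1)}$, and fix a positive shifted level.
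\begin{enumerate}
\item The modified numerator of any admissible module transforms as a Jacobi form under a congruence subgroup.
\item If $\g$ is untwisted, then the modified supercharacters of all irreducible integrable modules of this level span a finite-dimensional $SL_2(\Z)$-invariant space.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{th:main} uses no character formula. The numerator is a meromorphic function with simple poles along isotropic roots. It is invariant under a lattice, and the Casimir operator gives it a heat equation. This equation confines the iterated residues to sets of mutually orthogonal roots. The key observation is that a residue with no further poles is a \emph{finite} sum of theta functions, because the form is negative on the orthogonal complement of the lattice. Such a residue can be removed by subtracting mock theta functions, and we conclude by induction.

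In one variable, the removal of poles by Appell--Lerch sums is due to Zwegers \cite{Z} and to Dabholkar, Murthy and Zagier \cite{DMZ}. Bounding the support of a numerator by the Casimir operator is Kac's method, used for superalgebras in \cite{GK15}. Theorem~\ref{th:K} is an affine counterpart of results of Sergeev and Veselov \cite{SV} and of Hoyt and Reif \cite{HR}. Completions by Gaussian convolution appear in \cite{ABMP,N}, and the series in Lemma~\ref{lm:poincare} extends one of Eguchi and Sugawara \cite{ES}. We do not claim that in higher depth our completion coincides with that of \cite{KW16}.

We obtain the coefficients in Theorem~\ref{th:main} as residues, and give no closed formula for them. We do not treat the critical level, $D(2,1,a)^{(1)}$ with irrational $a$, or the non-symmetrizable superalgebras of \cite{HS}.

\section{Definitions}\label{sec:def}

Let $\g$ be an affine Lie superalgebra from the list in \cite{vdL}. For $D(2,1,a)^{(1)}$ we take $a$ rational. We write $\h$ for the Cartan subalgebra, $\Delta^+$ for the set of positive roots, $Q$ for the root lattice and $\rho$ for a Weyl vector. The structural facts in this section can be read off from the list.

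We have $\h^*=\C\Lambda_0\oplus E_\C\oplus\C\delta$, where $E$ is a real space with a non-degenerate rational form. The vectors $\Lambda_0,\delta$ are isotropic and orthogonal to $E$, and $(\Lambda_0,\delta)=1$. The component of a weight in $E_\C$ is its \emph{finite part}. Each root is $b+j\delta$, with $j\in\Z$ and $b$ in a finite set of rational vectors, and the multiplicities are bounded. Roots with $b\ne0$ are \emph{real} and have multiplicity one. Even real roots are non-isotropic, and the double of a non-isotropic odd root is a root. By an \emph{isotropic root} we always mean a real one.

An \emph{isotropic system} is a set $S$ of isotropic roots whose finite parts are pairwise orthogonal and pairwise non-proportional. We denote the set of these finite parts by $B$. Then
\begin{equation}\label{eq:iso}
\text{$B$ is linearly independent, and the only roots in $\R S$ are $\pm\beta$, $\beta\in S$.}
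\end{equation}
Indeed, in the exceptional types $|S|\le1$. In the other types $B$ consists of vectors $\pm\varepsilon_i\pm\varepsilon'_j$ in which no basis vector is used twice.

Let $\Delta^\#$ be the set of even real roots $\alpha$ with $(\alpha,\alpha)>0$. Let $E^+$ be the span of their finite parts, and $E^-$ its orthogonal complement in $E$. We write $\xi=\xi^++\xi^-$. The form is positive definite on $E^+$, and the finite parts of the other even roots lie in $E^-$.

If $\g\ne A(n,n)^{(1)}$, we choose the sign of the form so that $E^-$ is negative definite. There is always such a choice with $(\rho,\delta)\ge0$, and it gives the usual notion of integrability. For affinizations of finite-dimensional superalgebras it is shown below; in each case $\dim E^-$ equals the defect. If the opposite sign also makes $E^-$ negative definite, our proofs apply to it as well.
\begin{center}
\begin{tabular}{|c|c|c|}
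\hline
superalgebra & type of $\Delta^\#$ & $\dim E^-$\\
\hline
$sl(m|n)$, $m>n$ & $sl(m)$ & $n$\\
$osp(m|2n)$, $m\ge2n+2$ & $so(m)$ & $n$\\
$osp(m|2n)$, $m\le2n+1$ & $sp(2n)$ & $\lfloor m/2\rfloor$\\
$D(2,1,a)$,\ \ $F(4)$,\ \ $G(3)$ & $sl(2)^2$,\ \ $so(7)$,\ \ $G_2$ & $1$\\
\hline
\end{tabular}
\end{center}

The group $W^\#$ generated by the reflections in $\Delta^\#$ contains, with finite index, the group of translations
\[
t_\gamma\mu=\mu+(\mu,\delta)\gamma-\bigl((\mu,\gamma)+\tfrac12(\mu,\delta)(\gamma,\gamma)\bigr)\delta ,\qquad\gamma\in M^\#,
\]
where $M^\#$ is a rational lattice of full rank in $E^+$. The letter $M$ always denotes a subgroup of finite index in $M^\#$. A weight $\lambda$ is \emph{integral} if $2(\lambda,\alpha)/(\alpha,\alpha)\in\Z$ for all $\alpha\in\Delta^\#$. Put
\[
R=e^\rho\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{\sdim\g_\alpha},\qquad D=\prod_{\alpha\in\Delta^\#\cap\Delta^+}(1-e^{-\alpha}).
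\]
For $w\in W^\#$ we have $w(D)=d_wD$, where $d_w$ is a signed monomial.

\begin{definition}
A highest weight module $L$ is \emph{integrable} if $\g_\alpha$ acts locally nilpotently on it for all $\alpha\in\Delta^\#$. It is \emph{admissible} if the formal series $F=D\sch L$ satisfies $w(F)=d_wF$ for all $w$ in a subgroup of finite index in $W^\#$.
\end{definition}

The supercharacter of an integrable module is $W^\#$-invariant, so such a module is admissible. Using the character in place of the supercharacter changes the subgroup by index at most two. Thus our condition is the anti-invariance used in \cite{GS,GK25} to define quasi-admissible modules, together with the requirement that the index be finite.

Let $\lambda$ be the highest weight of $L$. We assume that the \emph{shifted level} $(\lambda+\rho,\delta)$ is positive and rational, and we rescale the form to make it $1$. We \emph{normalize} $L$ by adding to $\lambda$ a multiple of $\delta$, so that $(\lambda+\rho,\lambda+\rho)=0$.

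Next we regard exponentials as functions of $\tau$ in the upper half-plane and $z\in E_\C$. Put $\ee(s)=\exp(2\pi is)$, $v=\im\tau$ and $x=v^{-1}\im z\in E$. For $\mu=k\Lambda_0+\xi+a\delta$ put
\[
e^\mu=\ee\bigl((\xi,z)-a\tau\bigr),\qquad \mu(x)=a-(\xi,x).
\]
Then $|e^{-\beta}|=\exp(-2\pi v\beta(x))$ for a root $\beta$. The \emph{wall} of a real root is $H_\beta=\{x:\beta(x)=0\}$. The walls are locally finite. The \emph{tube} over $Y\subset E$ is the set of $(\tau,z)$ with $x\in Y$. The group $W^\#$ acts on functions of a given level $k$ so that $w(e^\mu)=e^{w\mu}$. In particular,
\[
(t_\gamma f)(\tau,z)=\ee\bigl(\tfrac k2(\gamma,\gamma)\tau+k(\gamma,z)\bigr)f(\tau,z+\tau\gamma).
\]

A weight $\mu$ with $(\mu,\delta)=1$ and $(\mu,\mu)=0$ is determined by its finite part $\xi$, and for such $\mu$
\[
e^\mu=u_\xi:=\ee\bigl(\tfrac12(\xi,\xi)\tau+(\xi,z)\bigr),\qquad \mu(x)=-\tfrac12(\xi,\xi)-(\xi,x).
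\]
Suppose also that $\xi^+$ is rational and that $S$ is an isotropic system orthogonal to $\mu$. Then $(b,\xi)\in\Z$ for $b\in B$. Put
\[
\theta_{\mu,S}=\frac{e^\mu}{\prod_{\beta\in S}(1-e^{-\beta})}=\frac{u_\xi}{\prod_{b\in B}\bigl(1-\ee(-(b,z+\tau\xi))\bigr)} .
\]
The translation $t_\gamma$ replaces $\xi$ by $\xi+\gamma$. Since $M$ is positive definite, the series $\Theta_{\mu,S}=\sum_{\gamma\in M}t_\gamma\theta_{\mu,S}$ converges to a meromorphic function. These are the mock theta functions \eqref{eq:mock}.

\section{Admissibility and convergence}

Let $C_0$ be the set of $x\in E$ at which all positive even real roots are positive. Define $U$ in the same way, using only the even roots outside $\Delta^\#$. Both sets are open and convex, and $U=C_0+E^+$. After the walls of the odd real roots are removed, we call the components of $C_0$ \emph{cells} and those of $U$ \emph{chambers}.

\begin{lemma}\label{lm:cells}
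Each cell is the set on which the simple roots of some base are positive, and adjacent cells correspond to bases related by an odd reflection. For every simple root $\alpha$ of $\Delta^\#\cap\Delta^+$ some cell has a facet on $H_\alpha$, and its base contains $\alpha$ or $\alpha/2$. Moreover, $wR=\pm R$ for all $w\in W^\#$.
\end{lemma}

\begin{proof}
The simple roots are linearly independent, so the set on which they are positive is a cell, and its facets lie on their walls. If a facet meets $C_0$, the corresponding simple root $\beta$ is isotropic. The cell on the other side then belongs to the base obtained by the odd reflection in $\beta$. Iterating, we reach all cells. The second statement follows because $H_\alpha$ bounds $C_0$.

An odd reflection replaces $\rho$ by $\rho+\beta$, and hence $R$ by $-R$. If $\alpha$ or $\alpha/2$ is simple, then $s_\alpha$ permutes the positive roots not proportional to $\alpha$. So $s_\alpha R=-R$ in the first case and $s_\alpha R=R$ in the second.
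\end{proof}

\begin{definition}
Let $P$ be a coset of $Q$ of level $1$ which is preserved by $t_\gamma$ for all $\gamma\in M$. A meromorphic function $f$ on the tube over $U$ is a \emph{numerator} if the following hold.
\begin{enumerate}
\item[(N1)] Over the chamber containing $x$, the function $f$ is the sum of an absolutely convergent series $\sum_{\mu\in P}c_x(\mu)e^\mu$. The coefficients are integers, and they vanish unless $(\mu,\mu)=0$.
\item[(N2)] If the chambers of $x$ and $x'$ are adjacent along $H_\beta$, with $\beta$ odd, then $c_x-c_{x'}$ is invariant under translation by $\beta$.
\item[(N3)] $t_\gamma f=f$ for all $\gamma\in M$.
\end{enumerate}
\end{definition}

Since $M$ preserves $P$, the component $\xi^+$ is rational for all $\mu\in P$. We note three consequences of the definition. The series converges at $(\tau,z)=(i,ix)$ and has integer coefficients, so for every real $A$
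\begin{equation}\label{eq:bound}
\{\mu:\ c_x(\mu)\ne0,\ \re\mu(x)>A\}\ \text{ is finite.}
\end{equation}
If the difference in (N2) is non-zero at $\mu$, then all the weights $\mu+n\beta$ are isotropic. Hence
\begin{equation}\label{eq:jump}
\text{$c_x(\mu)$ changes only across walls $H_\beta$ with $(\beta,\beta)=(\mu,\beta)=0$.}
\end{equation}
Finally, (N3) means that
\begin{equation}\label{eq:equiv}
c_{x-\gamma}(t_\gamma\mu)=c_x(\mu),\qquad\gamma\in M .
\end{equation}

\begin{lemma}\label{lm:num}
If $L$ is admissible, then $R\sch L$ extends to a numerator with $P=\lambda+\rho+Q$, for a suitable $M$.
\end{lemma}

\begin{proof}
The sum $\sum_{\alpha>0}\dim\g_\alpha\,|e^{-\alpha}|$ converges for all $(\tau,z)$. So the character of a Verma module converges absolutely over $C_0$, and the same holds for $F=D\sch L$. For fixed $v$, the set of $x$ at which $F$ converges absolutely is convex. By admissibility it is invariant under some lattice $M$. It therefore contains the convex hull of $C_0+M$, which is $U$.

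Thus $f=F\cdot R/D$ is meromorphic over $U$. The denominator of $R/D$ vanishes over $U$ only because of factors $1-e^{-\beta}$ with $\beta$ an odd real root. Each such factor occurs once, and their walls are distinct. Expanding these factors in geometric series, we get a series with integer coefficients over each chamber. The function $(1-e^{-\beta})f$ is holomorphic over the union of two chambers adjacent along $H_\beta$ and their common facet. So it has the same expansion in both, which is (N2).

The function $F/D$ is invariant under $M$. By Lemma~\ref{lm:cells}, we obtain (N3) after replacing $M$ by $2M$. Since $f\neq0$, it follows that $M$ preserves $P$.

Let $\nabla^2$ be the Laplacian in $z$ defined by the form. For $\mu$ of level $1$,
\[
(4\pi i\,\partial_\tau-\nabla^2)e^\mu=4\pi^2(\mu,\mu)e^\mu .
\]
The Casimir operator acts on $L$ by a scalar, so the formal series $R\sch L$ involves only $\mu$ with $(\mu,\mu)=0$; see \cite[\S9.8]{K}. Hence $4\pi i\,\partial_\tau f=\nabla^2f$ over the cell of the initial base. By analytic continuation this equation holds everywhere. Applying it to the expansion over any chamber gives the rest of (N1).
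\end{proof}

\begin{lemma}\label{lm:mocknum}
If $\mu\in P$, then $\Theta_{\mu,S}$ is a numerator.
\end{lemma}

\begin{proof}
The factor $(1-e^{-\beta})^{-1}$ expands as $\sum_{n\le0}e^{n\beta}$ if $\beta(x)>0$, and as $-\sum_{n>0}e^{n\beta}$ if $\beta(x)<0$. All weights in $\mu+\Z S$ are isotropic, so $\theta_{\mu,S}$ satisfies (N1) and (N2). The sets $t_\gamma(\mu+\Z S)$, $\gamma\in M$, are disjoint, because $E^+\cap\R B=0$. The sum over $M$ converges absolutely, since the numbers $\beta(x)$ are bounded away from zero for fixed $x$. Condition (N3) is clear.
\end{proof}

Passing to a sublattice of $M$, we see that every mock theta function is a finite sum of numerators, for suitable cosets $P$.

\section{Residues}

Let $f$ be a numerator and $S$ an isotropic system, and put $H_S=\bigcap_{\beta\in S}H_\beta$. By \eqref{eq:iso}, the only walls containing $H_S$ are the $H_\beta$ with $\beta\in S$. Let $y\in H_S\cap U$ lie on no other wall. The chambers around $y$ are indexed by the signs $\epsilon=(\epsilon_\beta)_{\beta\in S}$ which the roots of $S$ take on them. Choose a point $y_\epsilon$ in each, and define the \emph{residue} as the function on $P$
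\[
\res_{S,y}f=\sum_\epsilon\Bigl(\prod_{\beta\in S}\epsilon_\beta\Bigr)c_{y_\epsilon}.
\]
For $S=\emptyset$ this is $c_y$. Replacing a root of $S$ by its negative changes the sign of the residue. We therefore fix one vector from each pair $\pm b$ of finite parts, and use only roots with these finite parts.

Grouping the terms in pairs and using (N2), we see that the residue is invariant under translation by $\Z S$. Hence it is supported on weights orthogonal to $S$. By \eqref{eq:equiv},
\begin{equation}\label{eq:reseq}
(\res_{t_\gamma S,\,y-\gamma}f)(t_\gamma\mu)=(\res_{S,y}f)(\mu),\qquad\gamma\in M.
\end{equation}
The stabilizer of $S$ in $M$ is $M_S=M\cap B^\perp$.

\begin{lemma}\label{lm:indep}
Suppose that all residues of $f$ along systems with $|S|+1$ elements vanish. Then $\res_{S,y}f$ does not depend on $y$.
\end{lemma}

\begin{proof}
The set $H_S\cap U$ is convex. So it suffices to compare two points of it which lie on opposite sides of a generic point $y_0$ of a hyperplane cut out on $H_S$ by another wall. Let $J$ be the difference of the two residues, and suppose $J(\mu)\ne0$. Then $\mu$ is orthogonal to $S$.

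There must be an isotropic root $\beta\notin\pm S$, orthogonal to $\mu$, whose wall passes through $y_0$. Otherwise, by \eqref{eq:jump}, the value $c_x(\mu)$ near $y_0$ would depend only on the signs of the roots of $S$, and $J(\mu)$ would vanish. Every root whose wall passes through $y_0$ lies in the span of $S$ and $\beta$. Thus $\mu$ is orthogonal to all such roots.

Since $J$ is invariant under $\Z S$, the same conclusion holds for $\mu+\beta'$, for each $\beta'\in S$. Therefore $(\beta,\beta')=0$. The finite parts of $\beta$ and $\beta'$ are not proportional, as their walls are distinct and intersect. So $S\cup\{\beta\}$ is an isotropic system, and $J=\pm\res_{S\cup\{\beta\},y_0}f=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:resmock}
Let $S'$ be an isotropic system with $|S'|\ge|S|$. The residues of $\Theta_{\mu,S}$ along $S'$ vanish unless $S'=t_\gamma S$ for some $\gamma\in M$. The residue along $S$ is the characteristic function of $\bigcup_{\gamma\in M_S}(t_\gamma\mu+\Z S)$.
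\end{lemma}

\begin{proof}
The expansion of $\theta_{\mu,S}$ changes only across the walls of $S$, so its residue along $S'$ vanishes unless $S'=S$. The two expansions of $(1-e^{-\beta})^{-1}$ differ by $\sum_{n\in\Z}e^{n\beta}$. Hence the residue along $S$ is the characteristic function of $\mu+\Z S$. Now sum over $M$.
\end{proof}

\section{Definite case}

In this section $\g\ne A(n,n)^{(1)}$. Since $E^-$ is negative definite, the projection of an isotropic subspace of $E$ to $E^+$ or to $E^-$ is injective.

\begin{lemma}\label{lm:finite}
Let $f$ be a numerator.
\begin{enumerate}
\item The systems $S$ along which $f$ has a non-zero residue form finitely many $M$-orbits.
\item If $\res_{S,y}f$ does not depend on $y$, then its support is a finite union of orbits of the group generated by $M_S$ and $\Z S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are finitely many sets $B$. The translation $t_\gamma$ sends $b+j\delta$ to $b+(j-(b,\gamma))\delta$. Since the vectors $b^+$, $b\in B$, are linearly independent, the systems with a given $B$ form finitely many orbits.

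(2) By \eqref{eq:reseq}, the support is invariant under this group. We identify weights of the support with their finite parts. Then the group acts by translations by $M_S+\Z B$. Fix $\xi^*$ in the support. The support lies in $\xi^*+(\dot Q\cap B^\perp)$, where $\dot Q$ is the lattice of finite parts of elements of $Q$. Comparing dimensions, we get
\[
B^\perp=(E^+\cap B^\perp)\oplus\R B\oplus(E^-\cap B^\perp).
\]
The group $M_S+\Z B$ is a lattice of full rank in the sum of the first two summands. So every orbit has a representative $\xi=\xi^*+\sigma+\omega$, where $\sigma\in E^-\cap B^\perp$ and $\omega$ lies in a fixed bounded subset of $E$. Put $|\sigma|^2=-(\sigma,\sigma)$. For the corresponding weight $\mu$ and fixed $x$,
\[
\re\mu(x)=\tfrac12|\sigma|^2+O(1+|\sigma|).
\]
The weight $\mu$ lies in the support of one of the finitely many functions $c_{y_\epsilon}$. By \eqref{eq:bound}, $\re\mu(y_\epsilon)$ is bounded above on that support. Hence $\sigma$ is bounded, and there are finitely many representatives.
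\end{proof}

\begin{theorem}\label{th:num}
Every numerator is a finite integer linear combination of mock theta functions $\Theta_{\mu,S}$ with $\mu\in P$.
\end{theorem}

\begin{proof}
Let $f\ne0$, and let $r$ be the largest size of a system along which $f$ has a non-zero residue. By Lemma~\ref{lm:indep}, the residues along systems of size $r$ do not depend on $y$. Put
\[
f'=f-\sum_S\sum_\mu(\res_Sf)(\mu)\,\Theta_{\mu,S}.
\]
Here $S$ runs over representatives of the $M$-orbits of systems of size $r$ with non-zero residue, and $\mu$ runs over representatives of the orbits in Lemma~\ref{lm:finite}(2). The sum is finite by Lemma~\ref{lm:finite}, and $f'$ is a numerator by Lemma~\ref{lm:mocknum}. By Lemma~\ref{lm:resmock} and \eqref{eq:reseq}, all residues of $f'$ along systems of size at least $r$ vanish. If $r=0$, this means $f'=0$. Otherwise we apply induction on $r$.
\end{proof}

Together with Lemma~\ref{lm:num}, this proves Theorem~\ref{th:main} for $\g\neq A(n,n)^{(1)}$.

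\section{The case $A(n,n)^{(1)}$}

The proof of Theorem~\ref{th:num} used definiteness only through Lemma~\ref{lm:finite}. So the next lemma completes the proof of Theorem~\ref{th:main}.

\begin{lemma}
Lemma~\ref{lm:finite} holds for $\g=A(n-1,n-1)^{(1)}$, $n\ge2$.
\end{lemma}

\begin{proof}
The space $E$ has an orthogonal basis $\varepsilon_1,\dots,\varepsilon_n,\varepsilon'_1,\dots,\varepsilon'_n$ with $(\varepsilon_i,\varepsilon_i)=-(\varepsilon'_j,\varepsilon'_j)>0$. The subspace $E^+$ is spanned by the vectors $\varepsilon_i-\varepsilon_j$. The vector $\zeta=\sum_i(\varepsilon_i-\varepsilon'_i)$ is orthogonal to all roots. We take the elements of $B$ in the form $\varepsilon_i-\varepsilon'_j$.

Let $|B|<n$. The vectors $b^+$ are linearly independent, so the proof of (1) is unchanged. For (2), we have
\[
\R\dot Q\cap B^\perp=(E^+\cap B^\perp)\oplus\R B\oplus E''\oplus\R\zeta,
\]
where $E''$ is spanned by differences of those $\varepsilon'_j$ which do not occur in $B$. Every orbit has a representative $\xi^*+\sigma+s\zeta+\omega$, with $\sigma\in E''$, $s\in\R$, and $\omega$ in a bounded subset of $\R\dot Q$. Then
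\[
\re\mu(x)=\tfrac12|\sigma|^2-s\re(\zeta,\xi^*+x)+O(1+|\sigma|).
\]
Some $\varepsilon_i$ does not occur in $B$, and $H_S\cap U$ is invariant under translation by $\R\varepsilon_i$. So we can choose two points $y$ at which $\re(\zeta,\xi^*+y)$ has opposite signs, and take the points $y_\epsilon$ close to them. The residue is the same at both. For each $\mu$, apply \eqref{eq:bound} near the point at which the term containing $s$ is non-negative. We get $|\sigma|^2+|s|=O(1+|\sigma|)$, so $\sigma$ and $s$ are bounded.

Let $|B|=n$. Then $B^\perp=\R B$, and (2) is clear. The sum of the roots of $S$ is $\zeta+j\delta$. If the residue is non-zero at $\mu$, then $j=-(\mu,\zeta)$, and this number is the same for all $\mu\in P$. So $S$ is determined by $B$ and any $n-1$ of its roots, and (1) follows from the previous case.
\end{proof}

\section{Integrable modules and odd reflections}

Here $\g\ne A(n,n)^{(1)}$, and we prove Theorem~\ref{th:K}. We consider irreducible modules up to change of parity. Their supercharacters are linearly independent. By Theorem~\ref{th:main}, the integrable ones belong to the space in the statement.

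Conversely, let $f/R$ belong to this space. As a linear combination of numerators, $f$ has expansions $c_x$ which satisfy (N2), \eqref{eq:bound} and \eqref{eq:jump}. The hypothesis on weights means that $\mu-\rho$ is integral whenever $c_x(\mu)\ne0$.

For each of the bases in Lemma~\ref{lm:cells}, the series $e^\mu/R$ is, up to sign, the supercharacter of a Verma module. Let $[\mu:L]$ be the coefficient of $\sch L$ in its decomposition into irreducible supercharacters. This number does not depend on the base, because these bases define the same category $\mathcal O$. For $x$ in a cell put
\[
m_x(L)=\sum_\mu c_x(\mu)\,[\mu:L].
\]
The condition $[\mu:L]\ne0$ bounds $\re\mu(x)$ from below, so the sum is finite by \eqref{eq:bound}. As formal series, $f=\sum_Lm_x(L)\,R\sch L$.

\begin{lemma}
The number $m_x(L)$ does not depend on the cell containing $x$.
\end{lemma}

\begin{proof}
Let $x,x'$ lie in cells adjacent along the wall of an isotropic root $\beta$. The function $c_x-c_{x'}$ is constant on each set $\mu+\Z\beta$, and it is supported on weights orthogonal to $\beta$. So it suffices to show that $\sum_{n\in\Z}[\mu+n\beta:L]=0$ when $(\mu,\beta)=0$.

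The root $\beta$ is simple for one of the two cells. The series $e^\mu/(R(1-e^{-\beta}))$ is, up to sign, the supercharacter of a module induced from a one-dimensional module over the parabolic subalgebra attached to $\beta$. Let $p(\mu)$ be the coefficient of $\sch L$ in this series. Then $[\mu:L]=p(\mu)-p(\mu-\beta)$. The weights of the induced module form finite $\beta$-strings, and replacing $\mu$ by $\mu+n\beta$ shifts them by $n\beta$. Hence $p(\mu+n\beta)=0$ for large $|n|$, and the sum telescopes to zero.
\end{proof}

We now write $m(L)$ for $m_x(L)$.

\begin{lemma}
If $m(L)\ne0$, then $L$ is integrable. There are finitely many such $L$.
\end{lemma}

\begin{proof}
Suppose $L$ is not integrable. Then it is not locally finite over the subalgebra $sl(2)$ of some simple root $\alpha$ of $\Delta^\#\cap\Delta^+$. Choose a cell with a facet on $H_\alpha$, and let $x$ lie in it. Write $s_\alpha R=\epsilon R$, so that $s_\alpha f=\epsilon f$. No isotropic wall separates $x$ from $s_\alpha x$. By \eqref{eq:jump}, it follows that $c_x(s_\alpha\mu)=\epsilon\,c_x(\mu)$.

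If $\alpha$ is simple, then $\epsilon=-1$, so $c_x(\mu)=0$ when $(\mu,\alpha)=0$. If $\alpha/2$ is simple, then $\epsilon=1$, and $2(\mu,\alpha)/(\alpha,\alpha)\in\frac12+\Z$ on the support. In both cases
\[
m(L)=\sum_{(\mu,\alpha)>0}c_x(\mu)\bigl([\mu:L]+\epsilon\,[s_\alpha\mu:L]\bigr).
\]
For these $\mu$, the series $(e^\mu+\epsilon e^{s_\alpha\mu})/R$ is, up to sign, the supercharacter of a module induced from a finite-dimensional module over the minimal parabolic subalgebra containing $sl(2)$ or $osp(1|2)$. This induced module is locally finite over $sl(2)$, so $L$ does not occur in it. Thus $m(L)=0$.

Now take $x$ in the cell of the initial base. Let $m(L)\ne0$, let $\lambda$ be the highest weight of $L$, and let $\xi$ be the finite part of $\lambda+\rho$. The weight $\lambda+\rho$ is isotropic and lies in one of finitely many cosets of $Q$. By \eqref{eq:bound}, $\re(\lambda+\rho)(x)$ is bounded above. Integrability gives $(\lambda,\alpha)\ge0$ for all positive $\alpha\in\Delta^\#$, so $\xi^+$ is bounded. Since $E^-$ is negative definite, the formula for $(\lambda+\rho)(x)$ shows that $\xi^-$ is bounded too.
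\end{proof}

Thus $f/R=\sum m(L)\sch L$ is a finite sum over integrable modules, and Theorem~\ref{th:K} is proven.

\section{Completion of mock theta functions}\label{sec:compl}

Let $S$ be an isotropic system with $r$ elements. Assume that the vectors $b^+$, $b\in B$, are linearly independent. This is automatic unless $\g=A(n-1,n-1)^{(1)}$ and $r=n$. Put
\[
I=\R B,\quad V=\operatorname{span}\{b^+\},\quad E_0=E^+\cap B^\perp,\quad E'=(E^++I)^\perp .
\]
The form pairs $V$ and $I$ perfectly, and $E$ is the orthogonal sum of $E_0$, $V\oplus I$ and $E'$. Accordingly we write $z=z_0+z_V+z_I+z'$. The component $z_I$ depends only on $z$ modulo $E_\C^+$. Let $\Gamma=\{s\in V:(b,s)\in\Z\text{ for all }b\in B\}$.

Let $\xi$ be the finite part of the weight $\mu$ in $\Theta_{\mu,S}$. Since $\xi^+$ is rational and $(b,\xi)\in\Z$, we have $\xi_V\in\Gamma$, and the vectors $\xi_0$, $\xi_I$ are rational.

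We give $I$ the Euclidean norm $\|\omega\|^2=(\omega^+,\omega^+)$ and the Gaussian probability measure
\[
dg(\omega)=(2v)^{r/2}\exp(-2\pi v\|\omega\|^2)\,d\omega .
\]
Its Fourier transform is $\int\ee((\omega,z))\,dg=\exp(-\pi(z_V,z_V)/2v)$. For $\omega=\sum\omega_bb$ put $\lfloor\omega\rfloor=\sum\lfloor\omega_b\rfloor b$. Identify $\Z S$ with $\Z B$. For $m\in\Z S$, let $p_m$ be the measure of the set $\{\omega:\lfloor\omega-\xi_I-x_I\rfloor=m\}$. We define the \emph{completions}
\[
\hat\theta_{\mu,S}=\sum_{m\in\Z S}p_m\,\theta_{\mu+m,S},\qquad
\hat\Theta_{\mu,S}=\sum_{\gamma\in M}t_\gamma\hat\theta_{\mu,S}=\sum_{m\in\Z S}p_m\,\Theta_{\mu+m,S}.
\]
The numbers $p_m$ have sum $1$, depend only on $v$ and $x^-$, and are unchanged by $t_\gamma$. The double series converges absolutely off the poles. Indeed, $p_m\le\exp(-2\pi v\|m\|^2+O(1+\|m\|))$, the denominators are bounded away from zero, and
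\[
\sum_{\gamma\in M}|u_{\xi+m+\gamma}|\le\exp\bigl(\pi v\|m\|^2+O(1+\|m\|)\bigr).
\]

Since $\Theta_{\mu,S}-\Theta_{\mu-\beta,S}=\Theta_{\mu,S\setminus\{\beta\}}$, the difference $\hat\Theta_{\mu,S}-\Theta_{\mu,S}$ is a series of mock theta functions of smaller depth. In depth one,
\[
\hat\Theta_{\mu,\{\beta\}}=\Theta_{\mu,\{\beta\}}+\sum_{n>0}P_n\Theta_{\mu+n\beta,\emptyset}-\sum_{n\le0}(1-P_n)\Theta_{\mu+n\beta,\emptyset},
\]
where $P_n=\sum_{l\ge n}p_{l\beta}$ is given by the error function. This is a correction of Zwegers' type \cite{Z}.

For $t,s\in\Gamma$ put
\begin{align*}
\Phi(\tau,z)&=\frac{\ee(-(x_I,z))\exp(-\pi(z_V,z_V)/2v)}{\prod_{b\in B}2\pi i\,(b,z)},\\
\Psi_{t,s}(\tau,z)&=\ee\bigl(\tfrac12(t,s)\bigr)\,u_t(\tau,z)\,\Phi(\tau,z+\tau t+s).
\end{align*}
Write $z_1=z_V+z_I$. A direct computation shows that the numerator of $\Psi_{t,s}$ has absolute value
\[
\exp\bigl(\pi v(x_1,x_1)-\pi|z_V+\tau t+s|^2/2v\bigr),
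\]
where $|\cdot|$ is the Hermitian norm on $V_\C$. So sums of the $\Psi_{t,s}$ with bounded coefficients converge absolutely, and are real-analytic off the poles.

\begin{lemma}\label{lm:poincare}
With $t=\xi_V$, we have
\[
\hat\theta_{\mu,S}=u_{\xi_0}u_{\xi'}\sum_{s\in\Gamma}\ee\bigl(-(\xi_I,s)-\tfrac12(t,s)\bigr)\Psi_{t,s}.
\]
In particular, $\hat\theta_{\mu,S}$ depends only on $\mu$ modulo $\Z S$, and it changes sign when a root of $S$ is replaced by its negative.
\end{lemma}

\begin{proof}
Put $w=z+\tau t$. Since $I$ is isotropic,
\[
\theta_{\mu+m,S}=u_{\xi_0}u_{\xi'}u_t\,\frac{\ee((\xi_I+m,w))}{\prod_b(1-\ee(-(b,w)))} .
\]
For $c\in\C\setminus\Z$, the periodic function $y\mapsto\ee((\lfloor y\rfloor-y)c)$ on $\R$ has $n$-th Fourier coefficient $(1-\ee(-c))/(2\pi i(c+n))$. Taking the product over $B$, we get
\[
\frac{\ee((\lfloor\omega\rfloor,w))}{\prod_b(1-\ee(-(b,w)))}=\sum_{s\in\Gamma}\frac{\ee((\omega,w+s))}{\prod_b2\pi i\,(b,w+s)} .
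\]
After division by $\ee((\omega,w))$, this series converges in $L^2(I/\Z B)$. So we may replace $\omega$ by $\omega-\xi_I-x_I$ and integrate term by term against $dg$. The term indexed by $s$ becomes $\ee(-(\xi_I,w+s))\,\Phi(\tau,w+s)$. Multiplying by $u_{\xi_0}u_{\xi'}u_t\,\ee((\xi_I,w))$ gives the formula. The last statement follows because $(m,s)\in\Z$, and because changing the sign of $b$ changes the sign of $\Phi$.
\end{proof}

Let $\mathcal V_B$ be the span of the products
\[
\Bigl(\sum_{\nu\in X}u_\nu\Bigr)\cdot\sum_{t,s\in\Gamma}a(t,s)\Psi_{t,s}.
\]
Here $X$ is a rational coset of a rational lattice of full rank in $E_0$, and $a$ is a function on $\Gamma\times\Gamma$ which is periodic under a subgroup of finite index.

\begin{lemma}\label{lm:V}
The function $\hat\Theta_{\mu,S}/u_{\xi'}$ belongs to $\mathcal V_B$. If $\g$ is untwisted, such functions span $\mathcal V_B$. The space $\mathcal V_B$ is stable under the Jacobi action of $SL_2(\Z)$ of weight $\frac12(\dim E^++r)$ and index $\frac12(z-z',z-z')$. Each of its elements is fixed by a congruence subgroup.
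\end{lemma}

In half-integral weight we use the metaplectic cover, as usual.

\begin{proof}
Splitting the sum over $M$ into cosets, we may assume $M=M_0\oplus M_V$, with $M_0\subset E_0$ and $M_V\subset V$. Translations do not change $\xi_I$ or $\xi'$. By Lemma~\ref{lm:poincare}, $\hat\Theta_{\mu,S}/u_{\xi'}$ is the product above with $X=\xi_0+M_0$ and
\[
a(t,s)=\mathbf 1_{\xi_V+M_V}(t)\,\ee\bigl(-(\xi_I,s)-\tfrac12(t,s)\bigr).
\]
This function is periodic because the form is rational. If $\g$ is untwisted, then $b+j\delta$ is a root for all $j\in\Z$. So $\xi_V\in\Gamma$ and the rational vectors $\xi_0,\xi_I$ are arbitrary. Letting them and the lattices vary, we obtain a spanning set.

Clearly $\Phi(\tau+1,z)=\Phi(\tau,z)$. Under $(\tau,z)\mapsto(-1/\tau,z/\tau)$, the vector $x$ becomes $\tau x-z$, and $(z_V,z_V)/v$ becomes $(z_V,z_V)(1/v-2i/\tau)$. Since $(z_1,z_1)=(z_V,z_V)+2(z_I,z)$, we get
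\[
\Phi(-1/\tau,z/\tau)=\tau^r\,\ee\bigl((z_1,z_1)/2\tau\bigr)\Phi(\tau,z).
\]
Substituting this into the definition of $\Psi_{t,s}$ gives
\begin{align*}
\Psi_{t,s}(\tau+1,z)&=\Psi_{t,t+s}(\tau,z),\\
\Psi_{t,s}(-1/\tau,z/\tau)&=\tau^r\,\ee\bigl((z_1,z_1)/2\tau\bigr)\Psi_{s,-t}(\tau,z).
\end{align*}
Thus, in weight $r$, the group $SL_2(\Z)$ acts on the coefficients $a$ through its linear action on $\Gamma\times\Gamma$. This action preserves periodicity, and each periodic function is fixed by a principal congruence subgroup. The first factors are classical theta series of weight $\frac12(\dim E^+-r)$. Their span is stable, and each is fixed by a congruence subgroup; see \cite[Ch.~13]{K}.
\end{proof}

\begin{remark}
The case excluded at the start of this section reduces to smaller depth. Let $\g=A(n-1,n-1)^{(1)}$ and $S=\{\beta_1,\dots,\beta_n\}$, with signs chosen so that the sum of the $\beta_i$ has finite part $\zeta$. This sum is fixed by translations, and
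\[
(1-e^{-\beta_1-\dots-\beta_n})\,\Theta_{\mu,S}=\sum_{i=1}^n\Theta_{\mu-\beta_1-\dots-\beta_{i-1},\,S\setminus\{\beta_i\}} .
\]
\end{remark}

\section{Modular invariance}

Let $\g\ne A(n,n)^{(1)}$, and put $d=\dim E^-$. An isotropic system has at most $d$ elements, and if it has exactly $d$, then $E'=0$. For a linear combination $f=\sum m_i\Theta_{\mu_i,S_i}$ define its \emph{modification}
\[
\hat f=\sum_{|S_i|=d}m_i\,\hat\Theta_{\mu_i,S_i}.
\]
By Lemmas~\ref{lm:resmock} and~\ref{lm:poincare},
\[
\hat f=\sum_{|S|=d}\ \sum_{\mu\bmod\Z S}(\res_Sf)(\mu)\,\hat\theta_{\mu,S}.
\]
So $\hat f$ depends only on $f$, and not on the signs chosen for the roots. If $f=R\sch L$, we call $\hat f$ the modified numerator and $\hat f/R$ the modified supercharacter of $L$.

\begin{proof}[Proof of Theorem~\ref{th:mod}]
The modifications lie in $\mathcal V=\sum_{|B|=d}\mathcal V_B$. By Lemma~\ref{lm:V}, elements of $\mathcal V$ transform with weight $\frac12\dim E$ and index $\frac12(z,z)$ under a congruence subgroup. Together with Theorem~\ref{th:main}, this proves (1).

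Let $\g$ be untwisted. We fix $\rho$, which is defined modulo $\C\delta$, so that $R$ is a constant multiple of
\[
\eta(\tau)^{\dim E}\prod_b\bigl(\vartheta_{11}(\tau,(b,z))/\eta(\tau)\bigr)^{\pm1}.
\]
Here $b$ runs over the positive roots of the finite-dimensional superalgebra, and the exponent is $1$ for even $b$ and $-1$ for odd $b$. This product is a Jacobi form of weight $\frac12\dim E$ for $SL_2(\Z)$, with a multiplier. Hence $\mathcal V/R$ is stable under the action of weight $0$ and index $\frac k2(z,z)$, where $k=1-(\rho,\delta)$ is the level.

We may assume that integrable modules of level $k$ exist. Then $2k/(b,b)\in\Z$ for all finite parts $b$ of $\Delta^\#$. The lattice $M^\#$ is spanned by the vectors $2b/(b,b)$, so it is even for the form $k(\cdot,\cdot)$. Let $G$ be the group generated by $W^\#$ and the shifts $z\mapsto z+\gamma$, $\gamma\in M^\#$, acting on functions of level $k$. Since the lattice is even, $SL_2(\Z)$ normalizes $G$. Therefore the space $(\mathcal V/R)^G$ of invariants is stable under $SL_2(\Z)$. We claim that it is the span of the modified supercharacters.

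The group $G$ preserves the space of functions $f/R$, where $f$ is a linear combination of mock theta functions. It acts on each such function through a finite quotient, and it commutes with modification. The supercharacter of an integrable module is $G$-invariant, and so its modification lies in $(\mathcal V/R)^G$.

Conversely, by Lemma~\ref{lm:V} every element of $(\mathcal V/R)^G$ has the form $\hat f/R$. Averaging over $G$, we may assume that $f/R$ is $G$-invariant. Invariance under the shifts gives $(\mu-\rho,\gamma)\in\Z$ for all exponents $\mu$ of $f$ and all $\gamma\in M^\#$. Since $2k/(b,b)\in\Z$, the weights $\mu-\rho$ are integral. By Theorem~\ref{th:K}, $f/R$ is a linear combination of supercharacters of integrable modules. The claim follows.

It remains to bound the dimension. For the numerators of integrable modules we can take $M=2M^\#$. If $|B|=d$, then $E=E^+\oplus\R B$, so $\xi$ is determined by $\xi^+$ and the integers $(b,\xi)$. By integrality, $\xi^+$ lies in a fixed coset of a rational lattice. Hence $\xi$ takes finitely many values modulo $M+\Z B$. As there are finitely many sets $B$, only finitely many functions $\hat\Theta_{\mu,S}$ occur.
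\end{proof}

\end{document}
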